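\documentclass{article}
\usepackage{amsmath,amssymb,latexsym}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newcommand{\proof}{\noindent{\bf Proof: }}
\newcommand{\qed}{\hfill$\Box$\medskip}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\mc}{\mathrm{mc}}

\title{Maximum Dispersion\\ Is Easy in the Plane and Hard in Space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the facility location problem of choosing $k$ out of $n$ points in a
$d$-dimensional normed space such that the sum of distances between the chosen
points is maximum. For fixed $d\geq 2$, the best previous results are
polynomial-time approximation schemes, and the exact complexity has been open
even for rectilinear distances in the plane. We determine it for every norm and
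every dimension. For $d=2$, an optimal solution can be found in polynomial time,
with the usual proviso that sums of irrational distances can be compared; for
rectilinear distances, $O(kn\log n)$ time suffices. For $d\geq 3$, the problem is
strongly NP-hard under every norm, and there is no fully polynomial
approximation scheme unless P=NP.
\end{abstract}

\section{Introduction}

Facilities that interfere with each other should be placed far apart, and so
should the members of a sample that is meant to show the variety in a data set.
A standard way to measure the spread of a selection is the total distance between
its members. The resulting problem is known as {\em maximum dispersion},
{\em max-sum diversification}, or {\em Remote Clique}~\cite{CH,RRT}.

Formally, fix a norm $\|\cdot\|$ on $\R^d$. We are given a set $P$ of $n$ rational
points and an integer $k\in\{2,\ldots,n\}$, and we look for a set $S\subseteq P$
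with $|S|=k$ that maximizes
\[ w(S):=\sum_{\{p,q\}\subseteq S}\|p-q\|. \]
In graph terms, $S$ is a heaviest $k$-clique in the complete graph on $P$. For
general metrics this is NP-hard. The question is how much the geometry of a space
of fixed dimension helps.

\subsection*{Related Work}

Exact polynomial algorithms are known for points on a line~\cite{RRT} and for
tree metrics~\cite{Tamir}. For general metrics, Hassin, Rubinstein, and
Tamir~\cite{HRT} achieve a performance ratio of 2.

Our starting point is the paper of Fekete and Meijer~\cite{FM}. For $L_1$
distances in fixed dimension, they give a linear-time algorithm for constant $k$
and a polynomial-time approximation scheme (PTAS) for variable $k$. They ask
whether the problem is NP-hard in some fixed dimension, and they raise the
possibility that the rectilinear plane admits a polynomial algorithm.

Cevallos, Eisenbrand, and Zenklusen~\cite{CEZ1,CEZ2} obtain a PTAS for all
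distances of negative type, first by rounding a concave relaxation and then by
local search. They also prove NP-hardness when the dimension is unbounded.
Cevallos, Eisenbrand, and Morell~\cite{CEM} give a PTAS for all doubling metrics,
and hence for every norm in fixed dimension. They show NP-hardness for
{\em squared} Euclidean distances in $\R^3$, which do not form a metric. To our
knowledge, neither an exact polynomial algorithm nor a hardness result was known
for any norm in a fixed dimension $d\geq2$.

Two other problems are relevant. In {\em minimum bisection}, a point set is to be
split into two equal halves with least total distance between them. Karpinski,
Lingas, and Sledneu~\cite{KLS} solve this on the line and leave higher dimensions
open. Emmerich~\cite{Em} recently showed that minimizing $\sum|p-q|^{-2}$ over the
$k$-subsets of a Euclidean planar point set is NP-hard. He encodes binary spins by
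tiny groups of points and links them into wires. Our reductions use spins and
wires as well. However, his analysis rests on the fast decay of one explicit
interaction, while our interactions decay slowly or not at all.

\subsection*{Main Results}

Throughout, $k$ is part of the input. We prove the following.

\begin{itemize}
\item In {\em every} normed plane, maximum dispersion can be solved to optimality
in polynomial time (Theorem~\ref{th:plane}). If distances are irrational, as in
the Euclidean case, this assumes that sums of distances can be compared. Without
that assumption, we get within an additive error of $2^{-b}$ in time polynomial in
$b$ and the input size. For $L_1$ and $L_\infty$ distances there is an exact
$O(kn\log n)$ algorithm (Theorem~\ref{th:flow}).

\item For {\em every} norm in dimension $d\geq3$, maximum dispersion is strongly
NP-hard, and it has no fully polynomial approximation scheme (FPTAS) unless P=NP
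(Theorem~\ref{th:space}). Together with the first result, this answers both
questions of~\cite{FM}.

\item Minimum bisection is strongly NP-hard in every normed plane whose unit disc
is not a parallelogram, including the Euclidean plane (Theorem~\ref{th:bisect}).
This is the main step towards the previous result.
\end{itemize}

\section{Preliminaries}

We write $|z|$ for Euclidean length, $w(S,S')$ for the sum of all distances
between two sets, and $w(p,S)$ for $w(\{p\},S)$. We assume that the norm of a
rational vector can be computed within $2^{-b}$ in time polynomial in $b$ and the
size of the vector. For any other norm, our algorithms and reductions remain valid
with an oracle for this task.

A {\em direction} in the plane is an angle $\theta$ modulo $\pi$, and $\nu_\theta$
is a unit normal to it. We use a classical fact (see~\cite{Sch}): for every planar
norm there is a unique finite measure $\mu$ on directions with
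\begin{equation}\label{eq:crofton}
\|z\|=\int|\langle z,\nu_\theta\rangle|\,d\mu(\theta).
\end{equation}
Up to a rotation and a constant factor, $\mu$ is the length measure of the dual
unit disc, so it depends weakly continuously on the norm. If the unit disc is a
polygon, $\mu$ is supported on the directions of its vertices. The support has at
least three elements unless the unit disc is a parallelogram.

We give the lines $\{z\mid\langle z,\nu_\theta\rangle=t\}$ the measure
$dt\,d\mu(\theta)$. By~(\ref{eq:crofton}), the lines that separate $p$ from $q$
have measure $\|p-q\|$.

\section{Cliques in the Plane}
\label{sec:plane}

In this section we show that a natural linear relaxation is exact in every normed
plane. The idea is that an optimal fractional solution can be pushed outwards until
its fractional points form a convex polygon. Along such a polygon, we can round for
all half-planes at once.

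We may assume that $P\subset\Z^2$. We also assume that $P$ is not collinear, as
otherwise the distances are proportional to $L_1$ distances and
Theorem~\ref{th:flow} applies.

\begin{lemma}\label{le:polygon}
There are $r=O(n^2)$ integer vectors $c_j$ and numbers $\lambda_j\geq0$ with
$\|p-q\|=\sum_j\lambda_j|\langle p-q,c_j\rangle|$ for all $p,q\in P$. Each
$\lambda_j$ is a linear combination of distances in $P$, with rational coefficients
that can be found in polynomial time.
\end{lemma}

\proof
Let $z_1,\ldots,z_r$ be nonzero differences of points of $P$, one for each
direction that occurs, and let $c_j$ be $z_j$ rotated by $\pi/2$. The convex hull
of the points $\pm z_j/\|z_j\|$ is the unit disc of a polygonal norm that agrees
with $\|\cdot\|$ on all $z_j$. Applying (\ref{eq:crofton}) to this norm gives the
$\lambda_j$. They solve the system
$\sum_j\lambda_j|\langle z_i,c_j\rangle|=\|z_i\|$, $1\le i\le r$. This system is
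nonsingular: if $\sum_j\lambda_j|\langle z,c_j\rangle|$ vanishes on all $z_i$, then
it vanishes everywhere, so it has no kinks and all $\lambda_j$ are zero.
\qed

Let $\psi$ be the piecewise linear function on $[0,k]$ that interpolates $a(k-a)$
at the integers. It is concave. For $x\in[0,1]^P$ with $\sum_p x_p=k$, define
\[
x_c(t):=\sum_{p:\,\langle p,c\rangle\leq t}x_p,\qquad
F_c(x):=\int_{\R}\psi(x_c(t))\,dt,\qquad
F(x):=\sum_j\lambda_jF_{c_j}(x).
\]
A line with $a$ points of a $k$-set $S$ on one side separates $a(k-a)$ pairs of
$S$. Hence $F(x)=w(S)$ if $x$ is the incidence vector of $S$. Maximizing $F$ is a
linear program of polynomial size: for each $j$ and each gap between consecutive
values of $\langle p,c_j\rangle$, use one variable that is bounded from above by
the $k$ affine pieces of $\psi(x_{c_j}(t))$. We call a point $p$ {\em fractional}
if $0<x_p<1$.

\begin{lemma}\label{le:convex}
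Among the maximizers of $F$, let $x$ maximize $\sum_p x_p|p|^2$. Then no fractional
point lies in the convex hull of the other fractional points.
\end{lemma}

\proof
We have
\[ \psi(a)=\frac2k\sum_{i=1}^{k-1}\min\{(k-i)a,\;i(k-a)\}, \]
because both sides vanish at $0$ and $k$, and their slopes drop by 2 at each
integer in between. Since $x_c$ is nondecreasing,
\begin{align*}
\int\min\{(k-i)x_c,\,i(k-x_c)\}\,dt
&=\min_{s}\Big(\int_{-\infty}^{s}(k-i)x_c\,dt+\int_{s}^{\infty}i(k-x_c)\,dt\Big)\\
&=\min_{s}\sum_p x_p\max\{(k-i)(s-\langle p,c\rangle),\,i(\langle p,c\rangle-s)\}.
\end{align*}
Therefore $F(x)=\min_\Phi\sum_p x_p\Phi(p)$, where $\Phi$ ranges over a family of
{\em convex} functions on the plane that does not depend on $x$.

Suppose a fractional point $p$ is a convex combination $\sum_q\alpha_qq$ of other
fractional points. For small $\eps>0$, decrease $x_p$ by $\eps$ and increase each
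$x_q$ by $\eps\alpha_q$. The new vector is feasible. None of the sums
$\sum_px_p\Phi(p)$ decreases, so $F$ does not decrease. But $\sum_px_p|p|^2$
increases strictly, a contradiction.
\qed

The rounding procedure below is Madow's systematic sampling~\cite{Madow}.

\begin{lemma}\label{le:round}
Given $x$ as in Lemma~\ref{le:convex}, we can find a $k$-set $S$ with $w(S)=F(x)$
in polynomial time. This set is optimal.
\end{lemma}

\proof
Let $p_1,\ldots,p_s$ be the fractional points in cyclic order along their convex
hull, and let $y_i:=x_{p_1}+\cdots+x_{p_i}$. Note that $y_s$ is an integer. For
$u\in[0,1)$, let $S_u$ consist of all $p$ with $x_p=1$, and all $p_i$ for which
$[y_{i-1},y_i)$ meets $u+\Z$. These intervals are shorter than 1, so $|S_u|=k$.

Choose $u$ uniformly at random. The fractional points in a half-plane $H$ are
cyclically consecutive, so their intervals form a single arc modulo $y_s$. Thus
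$|S_u\cap H|$ is obtained by rounding $a:=\sum_{p\in H}x_p$ up or down, and its
mean is $a$. As $\psi$ is affine between consecutive integers, the mean of
$\psi(|S_u\cap H|)$ is $\psi(a)$. It follows that the mean of $w(S_u)$ is $F(x)$.

No $k$-set has weight above $F(x)$, so $w(S_u)=F(x)$ for almost all $u$. Since
$S_u=S_0$ for all small $u>0$, we can return $S_0$.
\qed

\begin{theorem}\label{th:plane}
Consider maximum dispersion under any norm in the plane.
\begin{enumerate}
\item[(a)] If the distances are given as rational numbers, an optimal set can be
found in polynomial time.
\item[(b)] In general, a set whose weight is within $2^{-b}$ of the optimum can be
found in time polynomial in $b$ and the input size.
\item[(c)] An optimal set can be found in polynomial time if we may test the sign
of integer combinations of distances, as we can on a real RAM that evaluates the
norm.
\end{enumerate}
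\end{theorem}

\proof
For (a), compute the $\lambda_j$, solve two linear programs to get $x$, and apply
Lemma~\ref{le:round}. This works for any nonnegative rational $\lambda_j$. So for
(b), it suffices to use nonnegative approximations of the $\lambda_j$ with
polynomially many bits.

For (c) we use the preprocessing algorithm of Frank and Tardos~\cite{FT}. Given
$\lambda$ and an integer $L$, it finds an integer vector $\bar\lambda$ of size
polynomial in $r$ and $\log L$, such that $\langle\lambda,a\rangle$ and
$\langle\bar\lambda,a\rangle$ have the same sign for all $a\in\Z^r$ with
$\sum|a_j|<L$. It is stated for rational $\lambda$. However, it only forms integer
combinations of the $\lambda_j$ with coefficients of polynomial size, compares
them, and rounds their quotients to polynomially many bits, and all of this can be
done by sign tests and binary search. On $k$-sets, the $F_{c_j}$ take integer
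values of polynomial size. So for a suitable $L$ with polynomially many bits, we
have $\bar\lambda\geq0$, and $\bar\lambda$ has the same optimal sets as $\lambda$.
Now proceed as in (a).
\qed

For rectilinear distances, no general linear programming is needed.

\begin{theorem}\label{th:flow}
For $L_1$ or $L_\infty$ distances in the plane, an optimal set can be found with
$O(kn\log n)$ arithmetic operations.
\end{theorem}

\proof
The two norms are equivalent under a linear map, so consider $L_1$. Let
$\xi_1\leq\cdots\leq\xi_n$ and $\eta_1\leq\cdots\leq\eta_n$ be the sorted first and
second coordinates. Build a network with two directed paths $a_n\to\cdots\to a_1$
and $b_1\to\cdots\to b_n$. A flow of $f$ units costs $-(\xi_{i+1}-\xi_i)f(k-f)$ on
$(a_{i+1},a_i)$, and $-(\eta_{j+1}-\eta_j)f(k-f)$ on $(b_j,b_{j+1})$. For each
point, with ranks $i$ and $j$, add an arc $(a_i,b_j)$ of capacity 1 and cost 0.

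Integral flows of value $k$ from $a_n$ to $b_n$ correspond to $k$-sets $S$. The
flow on a path arc counts the points of $S$ below the corresponding gap, so the
cost is $-w(S)$. All costs are convex, and the network is acyclic with $O(n)$ arcs.
Hence $k$ shortest augmenting paths, each found by Dijkstra's algorithm with node
potentials, give an optimal integral flow~\cite[Chapter 14]{AMO}.
\qed

\section{Bisections in the Plane}
\label{sec:bisect}

We now turn to hardness. A {\em bisection} of a set $P$ of $2N$ points is a subset
$S$ of size $N$, and its weight is $w(S,P\setminus S)$. In this section we reduce
the NP-hard problem {\sc Max Cut}~\cite{GJS} to minimum bisection in the plane.
From now on, $G$ is a graph with vertices $1,\ldots,n$ and $m\geq1$ edges, $n$ is
large, and $\mc(G)$ is the size of a maximum cut.

Call a planar norm {\em $\kappa$-regular} if $\mu$ has total mass at most
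$1/\kappa$, and there are three arcs of directions, at mutual distance at least
$\kappa$, that have mass at least $\kappa$ each. If the unit disc of a norm is not
a parallelogram, then this norm and all nearby norms are $\kappa$-regular for some
$\kappa>0$. We fix $\kappa$. All constants in this section depend only on $\kappa$,
and $c$ denotes a small positive constant that may change from line to line. Note
that $\|z\|=\Theta(|z|)$.

The constructions are described with real numbers. Every quantity is needed only up
to an inverse polynomial error, so they can be carried out in rational arithmetic.

\subsection*{Dipoles}

A {\em dipole} is an ordered pair $x=(p,q)$ of points, which we also view as a
segment. For a line $\ell$ bounding the half-plane
$H=\{z\mid\langle z,\nu_\theta\rangle\geq t\}$, let $f_x(\ell):=1_H(q)-1_H(p)$. For
two functions on lines, let $I(f,g):=\int fg$ be their {\em interaction}, and let
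$I(f):=I(f,f)$. By~(\ref{eq:crofton}),
\begin{equation}\label{eq:inter}
2I(f_{(p,q)},f_{(p',q')})=\|p-q'\|+\|q-p'\|-\|p-p'\|-\|q-q'\|,
\end{equation}
so interactions of dipoles can be computed. Also, $|I(f_x,f_y)|$ is at most the
measure of the lines that meet both $x$ and $y$.

We say that dipoles $x_1,\ldots,x_N$ are {\em separated} if, for some $r>0$, their
lengths are $o(r/N^2)$, and for a set of directions $\theta$ of mass $\Omega(1)$,
their projections onto $\nu_\theta$ have mutual distances at least $r$.

\begin{lemma}\label{le:dipoles}
If $P$ is the set of endpoints of $N$ separated dipoles, then the minimum weight of
a bisection of $P$ is
\[ \frac12w(P)+\frac12\min_{\sigma\in\{\pm1\}^N}I\Big(\sum_a\sigma_af_{x_a}\Big). \]
\end{lemma}

\proof
Let $S$ be a bisection. If one side of a line contains $i$ points of $S$ and $j$
points of $P\setminus S$, then the number of pairs in $S\times(P\setminus S)$ that
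it separates is
\[ i(N-j)+j(N-i)=\tfrac12(i+j)(2N-i-j)+\tfrac12(i-j)^2. \]
Integrating gives $w(S,P\setminus S)=\frac12w(P)+\frac12\int(i-j)^2$.

If $S$ contains exactly one endpoint of each dipole, then
$i-j=\sum_a\sigma_af_{x_a}$ for the corresponding signs, and
$\int(i-j)^2\leq N\sum_aI(f_{x_a})=o(r)$. Otherwise, at least two dipoles have zero
or two endpoints in $S$. In each of the given directions, consider the last such
dipole in the order of projection. All lines in the gap just before it have
$|i-j|=2$. Thus $\int(i-j)^2=\Omega(r)$, and $S$ is not optimal.
\qed

We say that $N=n^{O(1)}$ separated dipoles {\em encode} $G$ if
\[ \min_\sigma I\Big(\sum_a\sigma_af_{x_a}\Big)=a_0-b_0\,(\mc(G)+o(1)) \]
for known numbers $a_0$ and $b_0\geq n^{-O(1)}$.

We use one of two constructions, depending on how concentrated $\mu$ is. Let
$K:=n^{10}$. Let $\delta\leq n^{-20}$ be an inverse polynomial in $n$ that is fixed
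at the very end. Write $\mu(\theta\pm\delta)$ for the mass of the arc
$[\theta-\delta,\theta+\delta]$. If $v$ is a unit vector of direction $\theta$,
then (\ref{eq:crofton}) gives
\[
\|v+\delta\nu_\theta\|+\|v-\delta\nu_\theta\|-2\|v\|
=2\int\max\{0,\;\delta|\cos(\theta'-\theta)|-|\sin(\theta'-\theta)|\}\,d\mu(\theta').
\]
This lies between $c\delta\,\mu(\theta\pm\delta/2)$ and
$2\delta\,\mu(\theta\pm\delta)$. By evaluating it for $O(1/\delta)$ equally spaced
directions, we reach one of two outcomes:
\begin{itemize}
\item[(C)] we find a direction $\alpha$ with $\mu(\alpha\pm\delta)\geq K\delta$; or
\item[(D)] we know that every arc of length $\delta$ has mass $O(K\delta)$.
\end{itemize}
In the same way, given an inverse polynomial $\delta'$ and a range of directions of
mass $\Omega(1)$, we can find a direction $\beta$ within $\delta'$ of this range
with $\mu(\beta\pm\delta')=\Omega(\delta')$.

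\subsection*{Concentrated Measures}

In case (C), dipoles that are aligned in direction $\alpha$ interact strongly even
when they are far apart. This lets an edge dipole single out its two vertices.

\begin{lemma}\label{le:conc}
In case (C), we can construct dipoles that encode $G$ in polynomial time.
\end{lemma}

\proof
Let $\Lambda:=n^5$ and $\eps:=Cn\Lambda\delta$, where $C$ is a large constant. Find
a direction $\beta$ at distance at least $\kappa/4$ from $\alpha$ with
$\mu(\beta\pm\delta')=\Omega(\delta')$, where $\delta'=c\eps\Lambda/n$. One of the
three arcs in the definition of regularity has distance at least $\kappa/2$ from
both $\alpha$ and $\beta$. We change coordinates, with bounded distortion, so that
$\alpha$ is vertical and $\beta$ is horizontal. Then:
\begin{enumerate}
\item[(i)] the directions within $O(\delta)$ of the vertical have mass
$\Omega(K\delta)=\Omega(\eps\Lambda/n)$;
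\item[(ii)] the slopes of absolute value at most $\eps\Lambda/(10n)$ have mass
$\Omega(\eps\Lambda/n)$;
\item[(iii)] a set of directions of mass $\Omega(1)$ stays at distance $\Omega(1)$
from both axes.
\end{enumerate}

Let $\lambda\in[\Lambda,2\Lambda]$, to be chosen below. For a vertex $v$, let $x_v$
be the dipole from $(v-\eps)(1,\lambda)$ to $(v+\eps)(1,\lambda)$. These dipoles are
collinear and disjoint, so they do not interact. For an edge $e=uv$ with $u<v$, let
$B_e$ be the axis-parallel square of side $\eps$ with center $(u,\lambda v)$. Put
$R:=\lceil n/\eps\rceil$ and $\eta:=\eps/(4R)$. The {\em candidates} for $x_e$ are
$R^2$ dipoles of the form $(p,\,p+\eta(1,-1))$ inside $B_e$, where $p$ ranges over
an $R\times R$ grid of spacing $2\eta$. We abbreviate $f_{x_v}$ and $f_{x_e}$ by
$f_v$ and $f_e$.

{\em Wanted interactions.} Every line through $B_e$ with a direction as in (i)
meets $x_u$, since $C$ is large. Every line through $B_e$ with a slope as in (ii)
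meets $x_v$. A line that meets $B_e$ and $x_u$ is within $O(\eps/\lambda)$ of the
vertical, so $x_u$ and $x_e$ cross it in the same sense. A line that meets $B_e$
and $x_v$ has slope $O(\eps\lambda)=o(1)$, so $x_v$ and $x_e$ cross it in opposite
senses. Hence, for every candidate,
\[ a_e:=I(f_e,f_u)\geq J,\qquad b_e:=-I(f_e,f_v)\geq J,
\qquad\mbox{where } J:=c\eta\eps\Lambda/n. \]
Using binary search, we shorten each candidate until $\min\{a_e,b_e\}=J$.

{\em Unwanted interactions.} A line meets $O(R)$ of the $R^2$ candidates for an
edge, and the lines that meet a given edge dipole have measure $O(\eta)$. So the
average absolute interaction between a candidate for $e$ and a given dipole $x_{e'}$
is $O(\eta/R)$. We choose the edge dipoles one by one, each time minimizing the sum
of absolute interactions with the earlier ones. The total over all pairs of edges is
then $O(m^2\eta/R)=O(J/n)$.

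For a vertex $z\notin\{u,v\}$, a line that meets $B_e$ and $x_z$ has slope
\[ \lambda\,\frac{z-v}{z-u}\,(1+O(\eps)). \]
Let $\lambda$ run through $\Omega(1/\eps)$ values $\Lambda(1+C'\eps)^j$ in
$[\Lambda,2\Lambda]$, where $C'$ is a large constant. For fixed $e$ and $z$, the
resulting ranges of slopes are disjoint, so their average mass is $O(\eps)$. Hence
for one value of $\lambda$, we have
$\sum_e\sum_{z\notin e}|I(f_e,f_z)|=O(nm\eps\eta)=O(J/n)$, whichever candidates are
chosen. We try all values and keep the best.

{\em Conclusion.} Up to a known constant and an error of $O(J/n)$, the quantity to
be minimized is $2\sum_{e=uv}\sigma_e(a_e\sigma_u-b_e\sigma_v)$. Minimizing over
$\sigma_e$ turns the term of $e$ into
\[ -2|a_e\sigma_u-b_e\sigma_v|=-2\max\{a_e,b_e\}+2J\sigma_u\sigma_v. \]
So the minimum is a known constant minus $4J(\mc(G)+o(1))$.

Finally, the at most $n^2$ dipoles lie within $O(\eps\lambda)=O(n^{-9})$ of distinct
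points $(i,\lambda j)$ with $i,j\in\{1,\ldots,n\}$. Since $\lambda\geq n^5$, the
projections of these points are $\Omega(1)$ apart for all directions in (iii).
Hence the dipoles are separated.
\qed

\subsection*{Diffuse Measures}

In case (D) we cannot aim at a single dipole. Instead, we represent a vertex by many
dipoles along a thin ellipse. The functions $f_x$ along a closed curve add up to
zero, so equal signs on an ellipse cost nothing, while mixed signs turn out to be
expensive. A slight excess of dipoles on some arcs then provides the edges.

We first replace $\mu$ by its average over all rotations by angles in
$[-\delta/2,\delta/2]$. The new measure has density $O(K)$, and the norm changes by
a factor of $1+O(\delta)$. We work with the new norm in this subsection. None of the
parameters below depends on $\delta$, so this change will be negligible.

Let $h:=n^{-8}$. Rotate the plane so that the slopes in $[-h,h]$ have mass
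$\Omega(h)$. For each vertex $i$, consider the ellipse
\[ C_i(s):=(\cos s,\;h(3i+\sin s)),\qquad 0\leq s\leq2\pi. \]
Cut it into $T$ {\em cells} of parameter length $2\pi/T$, where $T\geq n^7$ is chosen
later. We identify a cell with the dipole from its first to its last point. Let
$X_i$ be the set of cells of $C_i$, and let $X:=\bigcup_iX_i$. Then
$\sum_{x\in X_i}f_x=0$, and $I(f_x)$ lies between $\Omega(h/T)$ and $O(1/T)$.

\begin{lemma}\label{le:ellipses}
For distinct cells, $|I(f_x,f_y)|=O(K/(hT^2))$. Moreover, for all $v\in\R^X$,
\[ I\Big(\sum_xv_xf_x\Big)\geq\frac{\gamma}{T}\sum_i\sum_{x\in X_i}(v_x-\bar v_i)^2, \]
where $\bar v_i$ is the mean of $v$ on $X_i$, and $\gamma=ch^2K^{-5}$.
\end{lemma}

\proof
Stretch the second coordinate by $1/h$, so that the ellipses become unit circles
with centers $(0,3i)$. In this proof, $\theta\in[0,\pi)$ is the angle of the
{\em normal} of a line in the new coordinates. The measure on lines becomes
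$\rho(\theta)\,d\theta\,dt$, where $\rho$ is the old density divided by
$h(\cos^2\theta+h^{-2}\sin^2\theta)^{3/2}$. Thus $\rho=O(K/h)$ everywhere. On the
set $\Theta:=[\pi/4,3\pi/4]$, which corresponds to the old slopes in $[-h,h]$, we
have $\rho=O(Kh^2)$ and $\int_\Theta\rho=\Omega(h^2)$.

A line that meets a circle does so at parameters $\theta\pm\chi$ with
$\chi\in[0,\pi]$, and $d\theta\,dt=\sin\chi\,d\theta\,d\chi$. So the lines through
two given cells of one circle have $d\theta\,dt$-measure $O(T^{-2})$. The same holds
for cells of different circles, as these are at distance at least 1. This proves the
first claim.

A line with $\theta\in\Theta$ meets at most one circle, because $3/\sqrt2>2$. So we
can bound the contribution of such lines for each circle on its own. Let $\phi$ be
the $2\pi$-periodic step function with value $v_x-\bar v_i$ on each cell $x\in X_i$,
and let $A:=\int_0^{2\pi}\phi^2$. Let $\varrho$ be the probability density on
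$\Theta$ that is proportional to $\rho$; it is bounded by some $L=O(K)$ with
$L\geq1$. The contribution of circle $i$ is
\begin{equation}\label{eq:chord}
\Omega(h^2)\int_\Theta\int_0^\pi(\phi(\theta+\chi)-\phi(\theta-\chi))^2
\sin\chi\;d\chi\;\varrho(\theta)\,d\theta.
\end{equation}
Without the factor $\sin\chi$, the inner integral equals
$A-2\pi\sum_{j\neq0}\hat\phi_j^2e^{2\mathrm{i}j\theta}$. Here the $\hat\phi_j$ are
the Fourier coefficients of $\phi$, so $2\pi\sum|\hat\phi_j|^2=A$.

For $j\neq0$, the angle $2j\theta$ is within $1/(2L)$ of a given angle only on a set
of length at most $1/(2L)$, which has probability at most $1/2$. Hence
$|\int e^{2\mathrm{i}j\theta}\varrho(\theta)\,d\theta|\leq1-cL^{-2}$. So without the
factor $\sin\chi$, the double integral is at least $cL^{-2}A$.

The values of $\chi$ with $\sin\chi<t$ have total length at most $\pi t$, and they
account for at most $4\pi tLA$ of this. For a suitable $t=\Omega(L^{-3})$, that is
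at most $cL^{-2}A/2$. Therefore (\ref{eq:chord}) is $\Omega(h^2L^{-5}A)$. As
$A=\frac{2\pi}{T}\sum_{x\in X_i}(v_x-\bar v_i)^2$, the second claim follows.
\qed

Next we bring in the edges. Choose $m$ disjoint runs of consecutive parameter
intervals in $[0,\pi]$, one per edge, such that $\cos s$ varies by $1/m+O(1/T)$ along
each run. For an edge $uv$, {\em mark} the cells of its run on $C_u$ and on $C_v$.
Let $g_i$ be the sum of $f_x$ over the marked cells of $C_i$.

Each of the $2m$ marked runs adds up to a single dipole. By (\ref{eq:inter}),
projecting these dipoles to the horizontal axis changes each interaction by $O(nh)$.
After projection, only the two dipoles of the same edge overlap. So for
$s\in\{\pm1\}^n$,
\begin{equation}\label{eq:cut}
I\Big(\sum_is_ig_i\Big)=\frac{\|(1,0)\|}{m}\sum_{uv\in E(G)}(s_u+s_v)^2+O(n^{-3}).
\end{equation}

The cells themselves are not separated, so we will keep only a sparse sample of
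them. For some $\tau\in(0,1]$, let $\omega_x:=1+\tau$ for marked cells and
$\omega_x:=1$ for the others. Let $Z:=\sum_x\omega_x$. A {\em random cell} equals
$x$ with probability $\omega_x/Z$, and $\E$ denotes expectation over independent
random cells. Define
\[ D(x):=Z\omega_xI(f_x),\qquad W(x,y):=Z^2I(f_x,f_y)\ \mbox{ for }x\neq y,
\qquad W(x,x):=0. \]
By Lemma~\ref{le:ellipses}, there is a number $B=n^{O(1)}$, independent of $T$ and
$\tau$, with
\[ 2/B\leq D\leq B,\qquad |W|\leq B/2,\qquad B\geq\max\{1/\gamma,\,2n\}. \]
We set $\tau:=1/(16nB^2)$. For a function $\phi:X\to\R$, let
\begin{align*}
(\mathcal F\phi)(x)&:=D(x)\phi(x)+\E_y[W(x,y)\phi(y)]
=Z\,I\Big(f_x,\sum_y\omega_y\phi(y)f_y\Big),\\
Q(\phi)&:=\E[\phi\cdot\mathcal F\phi]=I\Big(\sum_x\omega_x\phi(x)f_x\Big).
\end{align*}
Let $1_i$ be the indicator function of $X_i$. Apply Lemma~\ref{le:ellipses} to
$v_x=\omega_x\phi(x)$. Since $\omega_x^2\geq\omega_x$, $\gamma Z/T\geq1/B$, and
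$Q\geq0$, we get
\begin{equation}\label{eq:gap}
Q(\phi)\geq\frac1B\Big(\E[\phi^2]-\frac ZT\sum_i\E[\phi1_i]^2\Big).
\end{equation}
For $s\in\{\pm1\}^n$, let $\phi_s:=\sum_is_i1_i$. Then
$\sum_x\omega_x\phi_s(x)f_x=\tau\sum_is_ig_i$. This function is bounded by $2n\tau$,
because a line meets each ellipse at most twice. Using $\int|f_x|=I(f_x)$, we obtain
\begin{equation}\label{eq:field}
Q(\phi_s)=\tau^2I\Big(\sum_is_ig_i\Big),\qquad
|\mathcal F\phi_s|\leq2n\tau B=\frac1{8B}.
\end{equation}

Given a sample $x_1,\ldots,x_N$ of cells and $v,v'\in\R^N$, define
\[ Q_N(v,v'):=\frac1N\sum_aD(x_a)v_av'_a+\frac1{N^2}\sum_{a,b}W(x_a,x_b)v_av'_b,
\qquad Q_N(v):=Q_N(v,v). \]
We identify a function on $X$ with its vector of values on the sample. The next
lemma says that (\ref{eq:gap}) and (\ref{eq:field}) survive sampling. For random
samples, results of this kind are well known~\cite{AFKK,KG}. We need a deterministic
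version. Let $\xi:=\tau^2/n^3$.

\begin{lemma}\label{le:sample}
There is an $N=n^{O(1)}$ such that for every $T\geq N^3$, we can find a sample with
the following properties in time polynomial in $n$ and $T$.
\begin{enumerate}
\item[(a)] Any two sampled cells on the same ellipse have parameter distance at
least $N^{-3}$.
\item[(b)] The number $N_i$ of sampled cells in $X_i$ is at most $1.2\,NT/Z$.
\item[(c)] For all $s\in\{\pm1\}^n$ and $v\in[-2,2]^N$,
\[ |Q_N(\phi_s)-Q(\phi_s)|\leq\xi,\qquad
\Big|Q_N(v,\phi_s)-\frac1N\sum_av_a(\mathcal F\phi_s)(x_a)\Big|\leq\xi. \]
\item[(d)] For all $v\in\R^N$,
\[ Q_N(v)\geq\frac1B\bigg(\frac{0.9}N\sum_av_a^2
-\frac ZT\sum_i\Big(\frac1N\sum_{x_a\in X_i}v_a\Big)^2\bigg). \]
\end{enumerate}
\end{lemma}

\proof
Put
\[ D':=D-\frac1B,\qquad W'(x,y):=W(x,y)+\frac{Z}{TB}\sum_i1_i(x)1_i(y),\qquad
V(x,y):=\frac{W'(x,y)}{\sqrt{D'(x)D'(y)}}. \]
Then $|V|\leq B^2$. After a rescaling of $\phi$, inequality (\ref{eq:gap}) reads
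\begin{equation}\label{eq:psd}
\E[\phi(x)^2]+\E[V(x,y)\phi(x)\phi(y)]\geq0\qquad\mbox{for all }\phi.
\end{equation}
Let $V_2(x,y):=\E_z[V(x,z)V(z,y)]$ and $V_3(x,y):=\E_z[V_2(x,z)V(z,y)]$. Let $M$,
$M_2$, and $M_3$ be the $N\times N$ matrices with entries $V(x_a,x_b)/N$,
$V_2(x_a,x_b)/N$, and $V_3(x_a,x_b)/N$. Consider the sum of the following nonnegative
quantities, over all vertices $i$ and $j$:
\begin{enumerate}
\item the number of pairs that violate (a);
\item $(N_i/N-\E[1_i])^2$;
\item $\frac1N\sum_a\big(\frac1N\sum_bW(x_a,x_b)1_j(x_b)-\E_y[W(x_a,y)1_j(y)]\big)^2$;
\item $\big(\frac1N\sum_a1_i(x_a)(\mathcal F1_j)(x_a)-\E[1_i\cdot\mathcal F1_j]\big)^2$;
\item the squared Frobenius norms of $M^2-M_2$ and $M^3-M_3$.
\end{enumerate}
Suppose the $x_a$ are independent random cells. The first quantity has expectation
$O(1/N)$. Expanding the squares writes each of the others as an average over tuples
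of at most six sample indices. A term with distinct indices has expectation zero.
The remaining terms form an $O(1/N)$ fraction, and each is $O(B^{12})$. So the sum
has expectation $O(n^2B^{12}/N)$.

As each term involves at most six sampled cells, conditional expectations can be
computed in polynomial time. Fixing $x_1,x_2,\ldots$ in turn, we find a sample for
which the sum is $O(n^2B^{12}/N)$. For any prescribed inverse polynomial $\zeta$, a
polynomial $N$ therefore makes all listed quantities smaller than $\zeta^2$.

For small $\zeta$, item 1 gives (a). Item 2 gives (b), since
$\E[1_i]\leq(1+\tau)T/Z$. Items 3 and 4 give (c), by linearity in $s$ and the
Cauchy--Schwarz inequality.

For (d), let $v$ be a unit eigenvector of $M$ with eigenvalue $\lambda<-1$. Apply
(\ref{eq:psd}) to $\phi(x)=N^{-1/2}\sum_aV(x,x_a)v_a$. By item 5,
\[ 0\leq v^{\top}(M_2+M_3)v\leq\lambda^2(1+\lambda)+2\zeta, \]
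so $\lambda\geq-1-2\zeta$. Thus all eigenvalues of $M$ are at least $-1-2\zeta$.
Undoing the rescaling, we get for all $v\in\R^N$
\[ \frac1N\sum_aD'(x_a)v_a^2+\frac1{N^2}\sum_{a,b}W'(x_a,x_b)v_av_b
\geq-\frac{2\zeta B}{N}\sum_av_a^2. \]
For $\zeta\leq1/(20B^2)$, this implies (d).
\qed

\begin{lemma}\label{le:diffuse}
For a suitable $T=n^{O(1)}$, the sampled dipoles encode $G$.
\end{lemma}

\proof
Let $\sigma\in\{\pm1\}^N$. Let $s_i$ be a majority sign of $\sigma$ on $X_i$, and
put $v:=\sigma-\phi_s$. The entries of $v$ are $0$ or $\pm2$, and at most $N_i/2$ of
those in $X_i$ are nonzero. By the Cauchy--Schwarz inequality and (b),
\[ \frac ZT\Big(\frac1N\sum_{x_a\in X_i}v_a\Big)^2\leq\frac{0.6}{N}\sum_{x_a\in X_i}v_a^2. \]
As $v_a^2=2|v_a|$, property (d) gives $Q_N(v)\geq\frac{0.6}{BN}\sum_a|v_a|$. By (c)
and (\ref{eq:field}), we also have
$2Q_N(v,\phi_s)\geq-\frac{0.25}{BN}\sum_a|v_a|-2\xi$. Therefore
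\[ Q_N(\sigma)=Q_N(\phi_s)+2Q_N(v,\phi_s)+Q_N(v)\geq Q_N(\phi_s)-2\xi. \]
Combining this with (c), (\ref{eq:field}), and (\ref{eq:cut}) yields
\[ \min_\sigma Q_N(\sigma)=\min_sQ(\phi_s)+O(\xi)
=\frac{4\tau^2\|(1,0)\|}{m}\,\big(m-\mc(G)+o(1)\big). \]
The sampled cells are distinct and $\sigma_a^2=1$. Hence $I(\sum_a\sigma_af_{x_a})$
differs from $(N/Z)^2Q_N(\sigma)$ by a known constant, and its minimum has the
required form.

It remains to check separation. By (a), the first endpoints of the dipoles are
$\Omega(h/N^3)$ apart. The directions for which two given such points have
projections within $2r$ of each other form an arc of length $O(rN^3/h)$. All these
arcs together have mass $O(KN^5r/h)$. For $r:=ch/(KN^5)$, this is less than half of
the total mass. The dipoles have length $O(1/T)$, so $T:=\lceil nN^2/r\rceil$
suffices.
\qed

\begin{theorem}\label{th:bisect}
Fix $\kappa>0$. Given $G$ and a $\kappa$-regular norm, we can construct in polynomial
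time a set $P$ in the Euclidean unit disc and numbers $a_1$ and $b_1\geq n^{-O(1)}$,
such that the minimum weight of a bisection of $P$ is $a_1-b_1(\mc(G)+o(1))$. All
bounds depend only on $\kappa$.

In particular, minimum bisection is strongly NP-hard in every normed plane whose unit
disc is not a parallelogram.
\end{theorem}

\proof
The parameters $K,h,B,\tau,\xi,N,r,T$ have been chosen in this order, as functions
of $n$ and $\kappa$ alone. Now choose $\delta\leq n^{-20}$ so small that relative
errors of $O(\delta)$ in the distances are negligible in case (D), both for finding
the sample and for the weights of bisections. An inverse polynomial suffices.

Decide between (C) and (D), apply Lemma~\ref{le:conc} or Lemma~\ref{le:diffuse}, and
then apply Lemma~\ref{le:dipoles}. Scaling into the unit disc costs a polynomial
factor. Finally, the points can be moved to distinct points of a grid of inverse
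polynomial mesh, which changes all weights by $o(b_1)$.
\qed

\section{Cliques in Space}
\label{sec:space}

For a bisection $S$ of $P$, we have
\begin{equation}\label{eq:linear}
w(S)-\frac12\sum_{p\in S}w(p,P)=-\frac12\,w(S,P\setminus S).
\end{equation}
So minimum bisection is maximum dispersion with an additional weight on each point.
In this section we use the third dimension to produce these weights. We add many
{\em anchor} points that every optimal solution must contain, and we lift the points
of $P$ slightly to adjust their total distance to the anchors. Fix a norm on $\R^3$.

\begin{lemma}\label{le:section}
There are $\kappa>0$ and a nonempty open cone $\mathcal C\subset\R^3\setminus\{0\}$
such that the norm on the plane $g^\perp$ is $\kappa$-regular for all
$g\in\mathcal C$.
\end{lemma}

\proof
By continuity, it suffices to find one central section of the unit ball that is not a
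parallelogram. Suppose there is none. Then the four vertices of the section by
$g^\perp$ vary continuously with the unit vector $g$, so they define a covering of
the sphere. The sphere is simply connected, and thus we can choose one vertex
continuously for all $g$. This is a nowhere vanishing tangent vector field, which
contradicts the hairy ball theorem.
\qed

\begin{lemma}\label{le:anchors}
There are a finite set $A$ of rational points, closed balls $\mathcal B$ and
$\mathcal G\subset\mathcal C$, a vector $e$, and a constant $c>0$, such that
$U(z):=\sum_{a\in A}\|z-a\|$ has the following properties.
\begin{enumerate}
\item[(a)] $U(a)\geq U(z)+c$ for all $a\in A$ and $z\in\mathcal B$.
\item[(b)] All subgradients of $U$ at points of $\mathcal B$ lie in the interior of
$\mathcal G$, and $\langle g,e\rangle\geq1$ for all $g\in\mathcal G$.
\end{enumerate}
\end{lemma}

\proof
Let $Y$ be uniformly distributed in the shell $1\leq\|y\|\leq3$, and let $U_0(z)$ be
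the expectation of $\|z-Y\|$. This function is convex, even, and coercive. It is
differentiable, because the norm is differentiable almost everywhere.

The difference $U_0(z)-U_0(0)$ is half the expectation of the nonnegative continuous
function $\|Y+z\|+\|Y-z\|-2\|Y\|$. For $z\neq0$, take a line of direction $z$ that
touches the ball $\|y\|\leq2$ without entering its interior. The function is positive
at the last point of contact. Hence $U_0(z)>U_0(0)$.

Choose $t$ strictly between $U_0(0)$ and the minimum of $U_0$ on the shell. Take
$g_0\in\mathcal C$, and let $z_0$ maximize $\langle z,g_0\rangle$ subject to
$U_0(z)\leq t$. Then $U_0(z_0)=t$, and $\nabla U_0(z_0)$ is a positive multiple of
$g_0$.

Now approximate the distribution of $Y$ by uniform distributions on finite sets $A$
of rational points in the shell. Then $U/|A|$ converges to $U_0$ uniformly on compact
sets, and its subgradients at points tending to $z_0$ converge to
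$\nabla U_0(z_0)$~\cite[Theorem 24.5]{Rock}. So the claims hold for a good enough
approximation, a small ball $\mathcal B$ around $z_0$, a suitable ball $\mathcal G$
around $|A|\nabla U_0(z_0)$, and a large multiple $e$ of $g_0$.
\qed

These objects depend only on the norm. We may take all of them rational and build
them into the reduction.

\begin{theorem}\label{th:space}
For every norm on $\R^d$ with $d\geq3$, maximum dispersion is NP-hard, even for
integer coordinates that are bounded by a polynomial in the number of points. There
is no FPTAS unless P=NP.
\end{theorem}

\proof
By passing to a coordinate subspace, we may assume that $d=3$. The bounds on $|P|$
and $b_1$ in Theorem~\ref{th:bisect} are the same for all $\kappa$-regular norms. So
we can fix an inverse polynomial $\eta$ with $|P|^2\eta=o(b_1)$ before choosing a
plane.

We first find a point $z$ in the concentric ball of half the radius of $\mathcal B$,
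and a vector $g\in\mathcal G$, such that
\begin{equation}\label{eq:flat}
|U(z+y)-U(z)|=O(\eta^2)\qquad\mbox{for all }y\in g^\perp\mbox{ with }|y|\leq\eta.
\end{equation}
By Alexandrov's theorem, a convex function has a second-order Taylor expansion at
almost every point (see~\cite{Sch}). Any one such point in the interior of the
smaller ball, together with its gradient, satisfies (\ref{eq:flat}) for all small
$\eta$. Since $U$ is Lipschitz, this remains true when $z$ and $g$ are rounded to a
grid of mesh $\eta^2$, and it is enough to test $y$ on such a grid. So exhaustive
search finds $z$ and $g$ in polynomial time.

Apply Theorem~\ref{th:bisect} to the plane $g^\perp$. Let $P$ be the resulting set,
let $|P|=2N$, and put $M:=\lceil N/\eta\rceil$. For each $p\in P$, choose a number
$t_p$ such that the point $\hat p:=z+\eta(p+t_pe)$ satisfies
\[ M\,U(\hat p)=M\,U(z)-\frac\eta2\,w(p,P). \]
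By (\ref{eq:flat}) and the choice of $M$, the required value of $U(\hat p)$ differs
from $U(z+\eta p)$ by $O(\eta^2)$. By Lemma~\ref{le:anchors}(b), $U$ grows at rate at
least 1 along $e$ within $\mathcal B$. Hence there is a solution with
$|t_p|=O(\eta)$, and we find it by binary search.

The dispersion instance consists of the $2N$ points $\hat p$ and $M$ copies of each
anchor $a\in A$, with $k:=M|A|+N$. Every $k$-set omits exactly $N$ points. Suppose it
omits a copy of an anchor $a$. It contains some $\hat p$, and exchanging $\hat p$ for
$a$ increases its weight by at least
\[ M(U(a)-U(\hat p))-O(N)\geq cM-O(N)>0. \]
So an optimal set consists of all anchors and the lifted points of a bisection $S$ of
$P$. Up to a known constant, the weight of such a set is
\[ \eta\,w(S)-\frac\eta2\sum_{p\in S}w(p,P)+O(N^2\eta^2)
=-\frac\eta2\big(w(S,P\setminus S)+o(b_1)\big), \]
where we used (\ref{eq:linear}). Thus the optimum is a known constant plus
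$\frac12\eta b_1(\mc(G)+o(1))$.

Now move all points, including the copies of the anchors, to distinct nearby points
of a grid of sufficiently small inverse polynomial mesh. This changes the weight of
every $k$-set by $o(\eta b_1)$. Scaling gives polynomially bounded integer
coordinates. The optimum is then polynomially bounded, and knowing it within an
inverse polynomial relative error determines $\mc(G)$. Both claims follow.
\qed

\section{Implications}

Theorems~\ref{th:plane} and~\ref{th:space}, together with the approximation scheme
of~\cite{CEM}, give a complete classification.

\begin{theorem}
Fix any norm on $\R^d$. If $d\leq2$, maximum dispersion can be solved in polynomial
time in the sense of Theorem~\ref{th:plane}. If $d\geq3$, it is strongly NP-hard, and
it has a PTAS but no FPTAS unless P=NP.
\end{theorem}

In particular, the scheme of Fekete and Meijer for $L_1$ distances can be replaced by
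an exact algorithm when $d=2$. For $d\geq3$, its running time cannot be made
polynomial in $1/\eps$ unless P=NP.

The exception for parallelograms in Theorem~\ref{th:bisect} is necessary. In the
network of Theorem~\ref{th:flow}, we can put an arbitrary cost on the arc of each
point. By (\ref{eq:linear}), the costs $\frac12w(p,P)$ yield a minimum bisection of
$n$ points in the rectilinear plane in $O(n^2\log n)$ time. For all planar norms that
are not linearly equivalent to $L_1$, the same identity shows that adding point
weights makes maximum dispersion NP-hard.

\section{Conclusions}

We have shown that the complexity of maximum dispersion in a normed space depends
only on the dimension, and that the border lies between two and three. This differs
from the maximum traveling salesman problem, which is polynomial for polyhedral norms
in every fixed dimension, but NP-hard for Euclidean distances in space~\cite{BFJ}.

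Our algorithm for general planar norms solves linear programs with $O(n^3)$
variables. It would be interesting to find a combinatorial algorithm for the
Euclidean plane whose running time comes close to that of Theorem~\ref{th:flow}.

\end{document}
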